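\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remarks}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\fie}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\numberwithin{equation}{section}

\title{The classification of double planes of general type with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify, up to birational transformations, the branch curves of the complex double planes of general type with $p_g=0$. No assumption is made on $K^2$ or on the bicanonical map. A branch curve either belongs to one of three finite series, attached to hyperelliptic fibrations of genus $3$, $5$ and $7$, or is of one of ten sporadic types. The series of genus $3$ is Du Val's.\par
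Exactly fourteen types have $K^2\ge 5$, and we show that all of them exist. It follows that every double plane of general type with $p_g=0$ has a hyperelliptic pencil of genus at most $7$, and that this bound is sharp.

\noindent 2020 Mathematics Subject Classification: 14J29.
\end{abstract}
\maketitle

\section{Introduction}

By a {\em double plane} we mean a minimal surface of general type $S$ with an involution $\si$ such that $\Si:=S/\si$ is rational. Double planes have been a source of surfaces with $p_g=0$ since Campedelli \cite{camp}, and it is a classical problem to find all the branch curves that produce such surfaces.

The answer is known when the bicanonical map $\fie$ is composed with $\si$. Then $S$ has a pencil of genus $2$ or is a Du Val double plane, by Xiao \cite{xiao} and Borrelli \cite{borrelli}. For $K_S^2=7,8$, Mendes Lopes and Pardini \cite{mp2} obtain in this case a hyperelliptic fibration of genus $3$ with $K^2_S-2$ double fibres. Without the assumption on $\fie$, the problem has been attacked one value of $K^2_S$ at a time. The value $9$ is excluded in \cite{nodes}, and the values $8$ and $1$ are treated completely in \cite{rita} and \cite{ccm}. There are lists of possible fixed curves for $K^2_S=2$ \cite{cmp} and for $K^2_S=7$ \cite{ls}, \cite{csz}. As far as we know, there is no classification for $3\le K^2_S\le 6$.

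Here we treat all the values of $K^2_S$ together. Let $B\subset\Si$ be the branch curve. A {\em model} of $(S,\si)$ is the image $(\Si_0,B_0)$ of $(\Si,B)$ under a birational morphism. We write $Z_n$ for a nodal rational surface with a fibration in rational curves $F$ whose singular fibres are $n$ irreducible double fibres, each through two nodes. Thus $Z_0$ is a Hirzebruch surface. In the tables, $K$ is the canonical class of $\Si_0$, the symbol $(m)$ is a point of multiplicity $m$, and $[m,m]$ is a pair of infinitely near points of multiplicity $m$. Multiplicities are virtual, as explained after Proposition \ref{mmp}.

\begin{thm}\label{main}
Let $(S,\si)$ be a double plane with $p_g(S)=0$. Then it has a model of one and only one of the following forty types.
\begin{itemize}
\item[i)] The types $\T_g(x,y)$, where $g=3,5,7$ and $x,y\ge 0$ are integers such that
$$n:=\frac{15-g}{2}-x-y\ge 2.$$
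Here $\Si_0$ is a $Z_n$, the curve $B_0$ is numerically equivalent to $-(g+1)K+(n-2)F$, and:
$$
\begin{array}{c|l|l}
g&\text{essential singularities of }B_0&K^2_S\\ \hline
3& x\,[3,3]+y\,(4)&8-x-2y\ge 1\\
5& x\,[5,5]+y\,(4)+y\,(6)&8-x-2y\\
7& x\,[7,7]+y\,(6)+(y+1)\,(8)&6-x-2y
\end{array}
$$
\item[ii)] The sporadic types:
$$
\begin{array}{r|c|c|l|c}
 &\Si_0&B_0&\text{essential singularities}&K^2_S\\ \hline
1&Z_0&-3K+F&5\,[3,3]&1\\
2&Z_0&-3K+2F&6\,[3,3]&2\\
3&\pp^2&\OO(10)&6\,[3,3]&2\\
4&\text{quadric cone}&\OO(7)&6\,[3,3]&3\\ \hline
5&Z_0&-5K+F&4\,[5,5]+2\,(4)&2\\
6&Z_0&-5K+2F&5\,[5,5]&3\\
7&\pp^2&\OO(16)&5\,[5,5]+(4)&3\\
8&\text{quadric cone}&\OO(11)&5\,[5,5]&4\\
9&Z_0&-7K+F&4\,[7,7]+(6)&2\\
10&\pp^2&\OO(22)&5\,[7,7]&3
\end{array}
$$
\end{itemize}
The map $\fie$ is composed with $\si$ precisely for the types $\T_3(x,y)$ and the sporadic types $1$--$4$.
\end{thm}

The part of the list in which $\fie$ is composed with $\si$ is a normal form for the surfaces of \cite{xiao} and \cite{borrelli}. The new content of Theorem \ref{main} is that the other twenty-two types account for all the remaining double planes. For $K^2_S\ge5$ the list is sharp:

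\begin{thm}\label{exist}
Each of the fourteen types with $K^2_S\ge 5$ is the type of a double plane with $p_g=0$. The same holds for $\T_5(2,1)$ and $\T_7(0,1)$, which have $K^2_S=4$.
\end{thm}

We do not decide whether the other twelve types with $\fie$ not composed with $\si$ exist. All of them have $K^2_S\le 4$.

Call a pencil on $S$ a {\em $\si$-pencil} if $\si$ acts as the hyperelliptic involution on the normalization of its general curve. The genus of the pencil is the genus of this normalization.

\begin{cor}\label{pencil}
Let $(S,\si)$ be a double plane with $p_g(S)=0$. Then:
\begin{itemize}
\item[i)] there is a $\si$-pencil of genus $\le 7$, and the bound $7$ is sharp;
\item[ii)] $\fie$ is composed with $\si$ if and only if there is a $\si$-pencil of genus $\le 3$;
\item[iii)] if $K^2_S\ge 5$, then there is a free $\si$-pencil of genus $3$, $5$ or $7$ with at least $K^2_S-3$ double fibres. In particular $S$ is not simply connected.
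\end{itemize}
\end{cor}

The same method applies when $\Si$ is not rational (Theorem \ref{nonrat}). So we obtain a list of the possible essential singularities of the branch curve for every involution on a surface of general type with $p_g=0$.

We start from the count of fixed points in \cite{mp2}. Like \cite{ccm} and \cite{ls}, we then study the adjoints of $2K_\Si+B$. We do this by running a minimal model program on the nodal surface $\Si$ itself, which keeps track of the nodes. The outcome is a system of three equations that can be solved for all $K^2_S$ at once.

\medskip
\noindent{\bf Notation and conventions.} All varieties are complex and projective. Linear and numerical equivalence are written $\equiv$ and $\sim$. A surface is {\em nodal} if it has at most ordinary double points, and $\rho$ is its Picard number. We often use the same letter for a $\mathbb Q$-divisor and for its pull-back under a birational morphism.

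\section{Involutions and adjunction}

In this section $S$ is a minimal surface of general type with $p_g(S)=0$, hence with $q(S)=0$, and $\si$ is any involution of $S$. Let $\pi\colon S\to\Si$ be the quotient map. The surface $\Si$ has $k$ nodes, which are the images of the isolated fixed points, and the branch curve $B$ avoids them. If $C_1,\dots,C_k$ are the exceptional curves of the minimal resolution $Y$ of $\Si$, then $B+\sum C_i\equiv 2L$, where $L$ is the line bundle defining the double cover. We set
$$d:=K^2_S,\qquad h:=h^0(Y,2K_Y+L),\qquad D:=2K_\Si+B.$$
Since $\pi^*D=2K_S$, the Cartier divisor $D$ is nef and $D^2=2d$.

\begin{prop}\label{numbers}
One has
$$k=d+4-2h\ge 4,\qquad K_\Si D=2h,\qquad K^2_\Si\ge 2h-4.$$
Moreover, $\fie$ is composed with $\si$ if and only if $h=0$.
\end{prop}
\begin{proof}
Let $R$ be the fixed curve of $\si$. The equalities $k=d+4-2h=K_SR+4$ and the last assertion are \cite[Proposition 1.2]{borrelli}, which extends \cite[Proposition 2.1]{mp2}. They give $k\ge4$ and $K_\Si D=K_S(K_S-R)=2h$. The last inequality follows from $10-K^2_\Si-k=\rho(\Si)\le\rho(S)=10-d$.
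\end{proof}

\begin{prop}\label{mmp}
There is a sequence of birational morphisms of nodal surfaces $\Si\to\dots\to\Si_0$ with the following properties.
\begin{itemize}
\item[i)] Each step $\psi\colon V\to V'$ contracts one irreducible curve to a smooth point. Define $e$ by $K_V=\psi^*K_{V'}+e$. Then the images of $B$ and $D$ satisfy
$$B_V=\psi^*B_{V'}-(a+2)e,\qquad D_V=\psi^*D_{V'}-ae$$
for an integer $a\ge0$. If $a$ is even, then $e^2=K_Ve=-1$ and $e$ contains no node. If $a$ is odd, then $e^2=K_Ve=-2$ and $e$ contains one node.
\item[ii)] The integers $a$ do not decrease along the sequence.
\item[iii)] If $\Si$ is not rational, then $K_{\Si_0}$ is nef.
\item[iv)] If $\Si$ is rational, then $\Si_0$ is $\pp^2$, the quadric cone, or a $Z_n$. There are rational numbers $\mu$ and $b\ge0$, with $\mu\ge a$ for every step, such that the image $D_0$ of $D$ satisfies
$$D_0+\mu K_{\Si_0}\sim bF.$$
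Here $b=0$ for $\pp^2$ and for the cone.
\item[v)] In the situation of iv), $3\mu$ is an even integer for $\pp^2$, and $2\mu$ is an odd integer for the cone. For $Z_n$ the number $\mu$ is an integer, and it is even if $n>0$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose we have reached a nodal surface $V$ such that $D_V$ is nef, $B_V$ avoids the nodes, and on the minimal resolution of $V$ the sum of $B_V$ and of the exceptional curves $C_i$ is divisible by $2$. This holds for $V=\Si$. If $K_V$ is nef, we stop.

Otherwise, each $K_V$-negative extremal ray is spanned by an irreducible curve $\Ga$ with $1\le -K_V\Ga\le 4$, by the cone theorem \cite{km}. Hence we can choose a ray for which $m:=D_V\Ga/(-K_V\Ga)$ is minimal. Then $D_V+mK_V$ is nef.

Assume that $\Ga^2<0$. The strict transform $\tilde\Ga$ of $\Ga$ on the minimal resolution is a $(-1)$-curve, and
\begin{equation}\label{self}
\Ga^2=-1+\frac12\sum_i(\tilde\Ga C_i)^2.
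\end{equation}
So $\tilde\Ga$ meets at most one $C_i$, and it does so transversally. Therefore $\Ga$ contracts to a smooth point. We have $e=\Ga$ if $\Ga$ contains no node, and $e=2\Ga$ if it contains one. In both cases $a=m=D_V\Ga=B_V\Ga-2$, and this number has the parity of $\sum\tilde\Ga C_i$. The new surface $V'$ inherits our assumptions. Moreover $D_{V'}+aK_{V'}$ is nef, being the push-forward of a nef divisor. So the next value of $m$ is at least $a$. This proves i) and ii).

Assume now that $\Ga^2\ge0$. Then $V$ is ruled, hence rational, and iii) follows. In this case we stop and set $\Si_0:=V$, $\mu:=m$.

If $\rho(V)=1$, then $V$ is $\pp^2$ or the quadric cone, since by \cite[Theorem 3.3]{nodes} these are the only nodal rational surfaces with $\rho=1$. On $\pp^2$ the degree $3\mu+6$ of $B_0$ is even. On the cone, the intersection number $2\mu+4$ of $B_0$ with a line is odd.

Otherwise $\rho(V)=2$ and the ray defines a fibration in rational curves $F$ whose fibres are irreducible. The number $B_0F=2\mu+4$ is even. Let $G$ be the support of a fibre through a node. Its strict transform is a $(-1)$-curve, so the fibre is $2G$, and by (\ref{self}) it contains exactly two nodes. Hence $B_0G=\mu+2$ is even. Finally, $D_0+\mu K_{\Si_0}$ is nef and orthogonal to $F$, so it is numerically a nonnegative multiple of $F$.
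\end{proof}

A step with $a$ even is an ordinary blow-up. A step with $a$ odd is obtained by blowing up two infinitely near points and contracting the resulting $(-2)$-curve. When $a>0$ we say that $B_0$ has an {\em essential singularity}, of type $(a+2)$ in the first case and of type $[a+2,a+2]$ in the second. As usual, these singularities may be infinitely near to one another. The steps with $a=0$ correspond to negligible singularities.

We list the positive values of $a$ as $a_1,\dots,a_r$, {\em writing each odd value twice}, and we denote by $p$ the number of steps with $a$ odd. Let $\overline\Si$ be the surface reached after the steps with $a=0$, and set $s:=-K^2_{\overline\Si}$. On $\overline\Si$ we still have $D^2=2d$ and $K_{\overline\Si}D=2h$. By Proposition \ref{numbers},
\begin{equation}\label{rs}
r=K^2_{\Si_0}+s,\qquad s\le 4-2h.
\end{equation}

We can now deal with the quotients that are not rational. For particular values of $K^2_S$, compare \cite{cmp}, \cite{rito} and \cite{ls}.

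\begin{thm}\label{nonrat}
Assume that $\Si$ is not rational. Then either $B_0$ has no essential singularity, or $\Si_0$ is a nodal Enriques surface and $B_0$ has exactly one, of type $(4)$ or $[3,3]$.
\end{thm}
\begin{proof}
We have $2h=K_{\Si_0}D_0+\sum a_i$, where $K_{\Si_0}D_0\ge0$ and $\sum a_i$ is even. Assume $r>0$. Then $h\ge1$ and
$$K_{\Si_0}D_0\le 2h-2,\qquad K^2_{\Si_0}\ge 2h-3,\qquad D_0^2\ge 2d\ge 4h.$$
For $h\ge2$ the index theorem gives $(2h-2)^2\ge 4h(2h-3)$, which is false. So $h=1$, $\sum a_i=2$ and $K_{\Si_0}D_0=0$. Since $K_{\Si_0}$ is nef, the last equality gives $K_{\Si_0}\sim 0$.
\end{proof}

\section{The main result}

From now on $\Si$ is rational. We have $s\ge1$. Indeed, suppose that $K^2_{\overline\Si}\ge 0$. If $h=0$, the index theorem gives $K_{\overline\Si}\sim0$, which is absurd. If $h>0$, then $-K_{\overline\Si}$ is effective by Riemann--Roch, against $K_{\overline\Si}D>0$. By (\ref{rs}), only the following cases remain:
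$$h=0,\ 1\le s\le 4;\qquad h=1,\ s=2;\qquad h=1,\ s=1.$$

Set $c_i:=\mu-a_i$, so that $0\le c_i\le\mu-1$. On $\overline\Si$ we have
\begin{equation}\label{zar}
D+\mu K_{\overline\Si}\sim bF+\sum(\mu-a)e,
\end{equation}
where the sum runs over the steps with $a>0$. Intersecting with $K_{\overline\Si}$, squaring, and counting the nodes, we get:
\begin{align}
\sum c_i+2b&=s\mu-2h,\label{e1}\\
\sum c_i^2&=s\mu^2-4h\mu-2d,\label{e2}\\
k_0+p&=k=d+4-2h.\label{e3}
\end{align}
Here $k_0$ is the number of nodes of $\Si_0$. We have $2p\le r$, and
$$(k_0,r)=(0,\,9+s),\qquad (1,\,8+s),\qquad (2n,\,8-2n+s)$$
for $\pp^2$, for the cone and for $Z_n$ respectively.

\begin{prop}\label{h0}
If $h=0$, then the model is of type $\T_3(x,y)$ or of one of the sporadic types $1$--$4$.
\end{prop}
\begin{proof}
Equations (\ref{e1}) and (\ref{e2}) give
\begin{equation}\label{e4}
2d=\sum a_ic_i+2b\mu.
\end{equation}

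\noindent Step 1: {\it If $k_0\le1$, then the model is of one of the types $1$--$4$.}

Here $r>0$, so $\mu\ge1$, and (\ref{e1}) and (\ref{e4}) give $2d\ge s\mu$.

For $Z_0$, equation (\ref{e3}) gives $2d\le s$. Hence $\mu=1$ and $s=2d$. Every $a_i$ equals $1$, $p=d+4$ and $b=d\le2$. These are types $1$ and $2$.

For $\pp^2$ we have $\mu\ge4/3$ and $s\mu\le 2d\le s+1$. So $(s,d)$ is $(3,2)$ or $(1,1)$. In the first case $\mu=4/3$ and $p=6$, which is type $3$. In the second case $\mu\le2$ and $p=5$, so every $a_i$ equals $1$. Then (\ref{e1}) gives $\mu=10/9$, a contradiction.

For the cone every $c_i$ is at least $1/2$, so
$$4+s/2\le\sum c_i=s\mu\le2d\le s+2.$$
Thus $s=4$ and equality holds throughout. This is type $4$.
\medskip

In the remaining steps $\Si_0=Z_n$ with $n>0$, so that $\mu$ is even.
\smallskip

\noindent Step 2: {\it One has $\mu=2$.}

Assume $\mu\ge4$. Let $p_1\le p$ be the number of steps with $a=1$, and let $\nu:=r-2p$ be the number of even $a_i$. Then $\nu$ has the parity of $s$, and (\ref{e3}) reads $d=4+s-p-\nu$. By (\ref{e1}) we have $2p_1(\mu-1)\le s\mu$, hence $p_1<s$. By (\ref{e1}) and (\ref{e4}),
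$$2d\ge2\sum c_i-2p_1(\mu-1)+2b\mu=2s\mu-2p_1(\mu-1)+2b(\mu-2).$$
Substituting the value of $d$, we obtain
$$s+(s-p_1+b)(\mu-2)+\nu+(p-p_1)\le4.$$
This forces $\mu=4$, $b=0$, and either $s=\nu=1$, $p=0$, or $s=2$, $\nu=0$, $p=p_1=1$. In the first case $\sum c_i\le2$, and in the second $\sum c_i=6$. Both contradict (\ref{e1}), which reads $\sum c_i=4s$.
\medskip

\noindent Step 3: {\it The model is of type $\T_3(x,y)$.}

Let $x$ and $y$ be the numbers of steps with $a=1$ and $a=2$. Equations (\ref{e1}) and (\ref{e2}) give $b=s-x$ and $d=2s-x$. Since $2x+y=r=8-2n+s$, equation (\ref{e3}) gives $s=4-y$. Therefore $n=6-x-y$, $b=n-2$ and $d=8-x-2y$. Finally, $B_0=D_0-2K\sim-4K+bF$.
\end{proof}

In the next two propositions $h=1$, so $k=d+2\ge4$.

\begin{prop}\label{s2}
If $h=1$ and $s=2$, then the model is of type $\T_5(x,y)$ or of one of the sporadic types $5$--$8$.
\end{prop}
\begin{proof}
Set $M:=\mu-1$. The equations become
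\begin{equation}\label{e5}
\sum c_i=2M-2b,\qquad \sum c_i^2=2M^2+2-2k.
\end{equation}
The second one gives $M^2\ge3$. It also shows that no $a_i$ equals $1$, for otherwise two of the $c_i$ would equal $M$ and $k\le1$. So $c_i\le M-1$. If $M\ge3$, then this bound and $\sum c_i\le2M$ give $\sum c_i^2\le2(M-1)^2+4$. Hence
\begin{equation}\label{e6}
k\ge2M-2\qquad\text{if }M\ge3.
\end{equation}

\noindent Step 1: {\it If $\mu$ is not an integer, then the model is of type $7$ or $8$.}

Here $\Si_0$ is $\pp^2$ and $k\le5$, or $\Si_0$ is the cone and $k\le6$. As $k\ge4$, some $a_i$ is odd, and so $\mu\ge3$. By (\ref{e6}), $\mu=10/3$ for $\pp^2$, and $\mu=7/2$ or $9/2$ for the cone.

If $\mu=10/3$, then the eleven $c_i$ add up to $14/3$. So one $a_i$ equals $2$ and ten equal $3$, which is type $7$. If $\mu=7/2$, then the ten $c_i$ add up to $5$. So every $a_i$ equals $3$, which is type $8$. If $\mu=9/2$, then $7=\sum c_i\ge5+2p$, against $k=p+1\ge4$.
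\medskip

\noindent Step 2: {\it If $\mu$ is odd, then the model is of type $5$ or $6$.}

Here $\Si_0=Z_0$ and $k=p\le5$, so $\mu=3$ by (\ref{e6}). Of the ten $a_i$, exactly $2k$ equal $3$ and the others equal $2$. By (\ref{e5}), $b=k-3$. The values $k=4,5$ give types $5$ and $6$.
\medskip

\noindent Step 3: {\it If $\mu$ is even, then $\mu=4$.}

Otherwise $M\ge5$, so $k\ge8$ by (\ref{e6}). Then $\Si_0=Z_n$, and $n\ge3$ because $k=2n+p\le n+5$. If $n=5$, then $r=0$ and $k=10$, and (\ref{e5}) gives $M=3$. If $n=4$, then $r=2$, so $\sum c_i^2\le2(M-1)^2$ and $k\ge2M\ge10$, whereas $k\le9$. If $n=3$, then $k=8$, $M=5$, $r=4$ and $p=2$. The four $c_i$ are odd and at most $4$, and $\sum c_i^2=36$. So $\sum c_i=12>2M$. Each case is contradictory.
\medskip

\noindent Step 4: {\it If $\mu=4$, then the model is of type $\T_5(x,y)$.}

Let $x$ and $y$ be the numbers of steps with $a=3$ and $a=2$. By (\ref{e5}), $b=3-x-y$ and $k=10-x-2y$. Hence $k_0=k-x=2b+4$. So $\Si_0=Z_n$ with $n=b+2=5-x-y$. Then $r=2x+2y$, and there remain exactly $y$ steps, all with $a=4$.
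\end{proof}

\begin{prop}\label{s1}
If $h=1$ and $s=1$, then the model is of type $\T_7(x,y)$ or of one of the sporadic types $9$, $10$.
\end{prop}
\begin{proof}
Set $M:=\mu-2$. The equations become
\begin{equation}\label{e7}
\sum c_i=M-2b,\qquad\sum c_i^2=M^2-2k.
\end{equation}
In particular $M>2$.

Assume first that $\mu$ is not an integer. Then $b=0$, so $k=\sum_{i<j}c_ic_j$. For the cone there are nine $c_i\ge1/2$. This gives $k\ge9$, whereas $k=p+1\le5$. For $\pp^2$ there are ten $c_i\ge1/3$, so $5\le k=p\le5$. Hence every $c_i$ equals $1/3$, $\mu=16/3$, and every $a_i$ equals $5$. This is type $10$.

Assume now that $\mu$ is an integer. No $c_i$ equals $M$, since $k>0$. The value $c_i=M-1$ corresponds to $a_i=3$, so it would appear twice, against $2M-2>M$. Thus $c_i\le M-2$.

If $\mu$ is odd, then $\Si_0=Z_0$ and $r=9$, so $k=p=4$. From $M^2-8=\sum c_i^2\le M(M-2)$ we get $M=3$. Hence one $a_i$ equals $4$, eight equal $5$, and $b=1$. This is type $9$.

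If $\mu$ is even, then $M\ge4$ and $\sum c_i^2\le(M-2)^2+4$, that is, $k\ge2M-4$. Suppose $M\ge6$. Then $k\ge8$, and since $k=k_0+p$ this is possible only for $\Si_0=Z_4$, $r=1$, $k=8$. But $r=1$ gives $\sum c_i^2\le(M-2)^2$, whence $k\ge10$. So $M=4$ and $\mu=6$.

Let $x$ and $y$ be the numbers of steps with $a=5$ and $a=4$. By (\ref{e7}), $b=2-x-y$ and $k=8-x-2y$. Hence $k_0=k-x=2b+4$, and $\Si_0=Z_n$ with $n=b+2=4-x-y$. Then $r=2x+2y+1$, and there remain exactly $y+1$ steps, all with $a=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Propositions \ref{numbers}, \ref{h0}, \ref{s2} and \ref{s1}, only the uniqueness of the type remains to be shown. For any model in the list, write $B_0\sim-(\mu+2)K+bF$. The analogue of (\ref{zar}) on $\Si$ expresses $D+\mu K_\Si$ as the sum of $bF$ and of an effective exceptional divisor. For $m>\mu$ the class $D_0+mK$ is not pseudo-effective. Therefore:
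\begin{equation}\label{inv}
\parbox{0.84\textwidth}{$\mu$ is the largest $m$ such that $D+mK_\Si$ is pseudo-effective, and $bF$ is the positive part of the Zariski decomposition of $D+\mu K_\Si$.}
\end{equation}
So $\mu$ and $b$ depend only on $(S,\si)$. The triples $(K^2_S,\mu,b)$ of the forty types are distinct.
\end{proof}

\section{The examples}

We construct the examples as $\Z_2^2$-covers \cite{ritaabel}. Let $T$ be a nodal rational surface and set $H:=-K_T$. Let $\De_1,\De_2,\De_3$ be smooth nonempty curves, possibly disconnected, which avoid the nodes and have no common components. We assume that they are pairwise transversal at the $t\ge0$ points common to all three. Let $L_1,L_3$ be Weil divisors with
$$2L_1\equiv\De_2+\De_3,\qquad 2L_3\equiv\De_1+\De_2.$$
Set $L_2:=L_1+L_3-\De_2$ and $M_i:=L_i-H$.

Let $T'\to T$ be the blow-up of the $t$ points and let $E$ be the sum of the exceptional curves. The data $\De_i-E$, $L_i-E$ define a $\Z_2^2$-cover of the smooth locus of $T'$, which extends to a normal cover $X\to T'$. The surface $X$ has at most singularities of type $A$. We have $p_g(X)=\sum h^0(T,M_i)$, and $2K_X$ is the pull-back of
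$$P:=\De_1+\De_2+\De_3-2H-E.$$
Assume that $P$ is nef and big and that no $M_i$ is effective. Then the minimal resolution $S$ of $X$ is minimal of general type, with $p_g(S)=0$ and $K_S^2=P^2$.

Let $\si_i$ be the involution that fixes the curve lying over $\De_i$, and write $\{i,j,l\}=\{1,2,3\}$. The surface $X/\si_i$ is a double cover of $T'$ with branch curve $\De_j+\De_l-2E$. It has at most singularities of type $A$, and its canonical class is the pull-back of $M_i$. So $D+mK_{S/\si_i}$, for $m\ge0$, is the pull-back of $P+mM_i$ plus an effective exceptional divisor.

In each example we exhibit a fibration of $T'$ in rational curves $\Psi$ such that
\begin{equation}\label{test}
M_i\Psi<0,\qquad P+mM_i\sim\beta\Psi+N.
\end{equation}
Here $\beta\ge0$, and $N\ge0$ is contained in fibres and has negative definite support. The first condition shows that $S/\si_i$ is ruled, hence rational. By (\ref{inv}) we then have $\mu=m$. Moreover $b=\beta$ if $(\De_j+\De_l)\Psi=2$, and $b=2\beta$ if $(\De_j+\De_l)\Psi=0$. For $m=2,4,6$ the type is $\T_{m+1}(x,y)$, where $x$ and $y$ are determined by $K_S^2$ and $n=b+2$.

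\begin{ex}\label{cubic}
Let $T\subset\pp^3$ be the four-nodal cubic with affine equation $x_1^2+x_2^2+x_3^2-x_1x_2x_3=4$. The three lines at infinity $\ell_1,\ell_2,\ell_3$ avoid the nodes. The planes $x_i=\text{const}$ cut out pencils of conics $A_i\equiv H-\ell_i\equiv\ell_j+\ell_l$. The conics $x_i=\pm2$ are double lines $2G_i$, $2G_i'$, and $G_i-G_i'$ is a nonzero torsion class. Take
$$\De_1=\ell_1+A_2,\qquad\De_2=\ell_2+A_3,\qquad\De_3=\ell_3+A_1+A_1',$$
where $A_2,A_3$ are general conics and $A_1,A_1'$ are distinct smooth conics of the first pencil. The two points of $A_2\cap A_3$ have different coordinates $x_1$. By letting $A_1$ or $A_1'$ pass through them we can have $t=0,1,2$. For $t=0$ this is the description of Inoue's surfaces \cite{inoue} given in \cite{mp1}. For the specialization to $K^2=6$, see \cite{mp3}.

Put $L_1=A_1+G_1+G_3$ and $L_3=A_3+G_2$. Then $M_1A_1=M_3A_3=-1$ and $M_2\sim\ell_3$. Replacing $G_2$ by $G_2'$ if necessary, we have $M_2\not\equiv\ell_3$. So no $M_i$ is effective. The divisor
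$$P\equiv H+A_1-E\equiv\ell_2+(A_2-E)+A_1$$
is positive on each of these three curves, so it is nef, and $P^2=7-t$. One computes
$$P+2M_1\sim3A_1-E+\ell_2,\qquad P+4M_3\sim2A_3-E+\ell_1.$$
Thus for $\si_1$ we have $\mu=2$, and $b=3,2,1$ for $t=0,1,2$. The types are $\T_3(1,0)$, $\T_3(2,0)$, $\T_3(3,0)$. For $\si_3$ we have $\mu=4$ and $b=2,1,1$. The types are $\T_5(1,0)$, $\T_5(2,0)$, $\T_5(1,1)$.
\end{ex}

\begin{ex}\label{dp2}
Let $T$ be the double cover $w^2=x_0x_1x_2x_3$ of the plane $\sum x_i=0$. It is a del Pezzo surface with $H^2=2$, six nodes and $\rho(T)=2$. The line $x_0=0$ pulls back to $2\ell$, where $\ell$ contains three nodes. For $j=1,2,3$ the line $x_0+x_j=0$ pulls back to $G_j+G_j'$, and both curves pass through the same two nodes. By (\ref{self}) they have self-intersection $0$. Since $\rho(T)=2$, we can label them so that the $2G_j$ are fibres of one conic bundle $|A|$ and the $2G'_j$ are fibres of another one $|A'|$. We have $A+A'\equiv2H$ and $AA'=4$.

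Let $\De_2\in|A'|$ and $\De_3\in|H|$ be general, and let $\De_1$ be the sum of two smooth fibres of $|A|$. The curves $\De_2$ and $\De_3$ meet at two points, and at each of them the fibre of $|A|$ is smooth and transversal to both. The pencils cut on the elliptic curve $\De_3$ by $|A|$ and $|A'|$ are different, because the six points where $\De_3$ meets the $G_j$ and the $G_j'$ cannot be ramification points of a single $g^1_2$. So the two points lie on different fibres of $|A|$, and we can have $t=0,1,2$.

Put $L_1=G_1'+\ell$ and $L_3=H+G_1+G_2-G_3$. Then
$$M_1\sim\tfrac14(A'-A),\qquad M_2\sim A-\tfrac12H,\qquad M_3\equiv G_1+G_2-G_3.$$
We have $M_1A'=M_2A=-1$. An effective divisor in $|M_3|$ would be a curve of degree $1$, contained in a fibre of $|A|$ and passing through all six nodes. So no $M_i$ is effective. The divisor $P\equiv H+A-E\equiv(\De_3-E)+A$ is nef, since $P(\De_3-E)=4-t$, and $P^2=6-t$. Finally,
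$$P+6M_1\sim2A'-E,\qquad P+2M_2\sim3A-E.$$
For $\si_1$ we have $\mu=6$, and $b=2,1,1$ for $t=0,1,2$. The types are $\T_7(0,0)$, $\T_7(1,0)$, $\T_7(0,1)$. For $\si_2$ we have $\mu=2$, and $b=3,2$ for $t=0,1$. The types are $\T_3(0,1)$, $\T_3(1,1)$.
\end{ex}

\begin{ex}\label{dp2bis}
In Example \ref{dp2}, the divisor $L_3$ is Cartier at no node, and there is a node at which $L_1$ is not Cartier. Replace $T$ by the resolution of this node, and let $C$ be the exceptional curve. The lines through the image of the node give a conic bundle $|H-C|$. Add $C$ to $\De_1$, keep $\De_2$, and take $\De_3\in|H-C|$ general. Replace $L_1$ and $L_3$ by the integral divisors $L_1-\frac12C$ and $L_3+\frac12C$.

The three conic bundles are pairwise transversal at a general point. The four curves $G_j$, $G_j'$ that do not meet $C$ cut the rational curve $\De_3$ at distinct points, so $|A|$ and $|A'|$ induce different pencils on $\De_3$. Hence we can again have $t=1,2$.

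The new $M_i$ push forward to the old ones, so they are not effective. The divisor $P\equiv H+A-E\equiv(\De_3-E)+C+A$ is nef, and $P^2=6-t$. Now $M_1\sim\frac14(A'-A)-\frac12C$. Hence $M_1(H-C)=-1$ and
$$P+4M_1\sim(\De_3-E)+(A'-C).$$
The class $A'-C$ is twice the strict transform of the curve $G_j'$ through the node, and this strict transform is a component of a reducible fibre of $|H-C|$. So for $t=1,2$ condition (\ref{test}) holds with $\beta=0$. For $\si_1$ we get $\mu=4$ and $b=0$. The types are $\T_5(3,0)$ and $\T_5(2,1)$.
\end{ex}

\begin{ex}\label{dp1}
This is a specialization of Chen's construction \cite{chen} of surfaces with $K^2=7$. For general $\alpha_1,\alpha_2,\alpha_3$, let $T\subset\pp(1,1,2,3)$ be the surface
$$w^2=\prod_{i=1}^3(z+\alpha_i^2u^2+\alpha_i^{-2}v^2).$$
It is a del Pezzo surface with $H^2=1$, six nodes and $\rho(T)=3$. The equations $z=\pm2uv$, $w=\prod(\alpha_iu\pm v/\alpha_i)$ define two $(-1)$-curves $\Ga_1,\Ga_2$ which avoid the nodes. They meet transversally at a single point $Q$, which lies on the elliptic curve $\Theta=\{v=0\}$. So $A:=\Ga_1+\Ga_2$ is a fibre of a conic bundle. As $\rho(T)=3$, its other singular fibres are three double fibres $2G_1,2G_2,2G_3$. Let $\Ga_i'$, $A'$, $Q'$ be the images of $\Ga_i$, $A$, $Q$ under $w\mapsto-w$. Then $\Ga_i+\Ga_i'\equiv2H$.

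Let $A_1\in|A|$ be the fibre through $Q'$. We claim that it is smooth and transversal to $\Ga_1'$ and $\Ga_2'$ at $Q'$. The pencil $|A|$ cuts $|2Q|$ on $\Theta$. In the group law of $\Theta$ we have $Q'=-Q$, and $4Q\ne0$ for general $\alpha_i$. So $A_1$ is different from $A$ and meets $\Theta$ transversally at $Q'$. In particular it is a smooth fibre. The involution $v\mapsto-v$ fixes $\Theta$ pointwise, so it preserves every fibre of $|A|$. It exchanges the two distinct tangent directions of $\Ga_1'$ and $\Ga_2'$ at $Q'$. Hence neither of them is tangent to $A_1$, and the claim follows.

Take $\De_1=A_1+\Ga_1$, $\De_2=\Ga_1'$, $\De_3=\Ga_2'$, so that $t=1$. Put $L_1=2H-G_3$ and $L_3=H+G_1+G_2-G_3$. Then
$$M_1\equiv H-G_3,\qquad M_2\equiv\Ga_1+G_1-G_2,\qquad M_3\equiv G_1+G_2-G_3.$$
None of these is effective. Indeed, $M_1A'=-2$, the class $M_2$ is numerically but not linearly equivalent to $\Ga_1$, and $M_3$ is excluded as in Example \ref{dp2}. The divisor $P\equiv2H+\Ga_1-E\equiv2\Ga_1+(\Ga_1'-E)$ is positive on both these curves, and $P^2=6$. Finally,
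$$P+4M_1\sim A'+(\Ga_2'-E),\qquad(\De_2+\De_3)A'=0.$$
So for $\si_1$ we have $\mu=4$ and $b=2$. The type is $\T_5(0,1)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{exist}]
The types with $K_S^2\ge5$ are $\T_7(0,0)$, $\T_7(1,0)$, and the twelve types $\T_3(x,y)$, $\T_5(x,y)$ with $x+2y\le3$. By \cite{rita} there are double planes with $p_g=0$ and $K^2=8$ for which $\fie$ is composed with $\si$, and others for which $\fie$ is birational. By Theorem \ref{main} they are of types $\T_3(0,0)$ and $\T_5(0,0)$. All the other types in the statement appear in Examples \ref{cubic}--\ref{dp1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pencil}]
Consider a $\si$-pencil of genus $\gamma$, and let $\Psi\subset\Si$ be the image of its general curve. Since $\Psi$ moves in a pencil of rational curves, it is nef and $K_\Si\Psi\le-2$. By (\ref{inv}),
$$2\gamma-2\ge K_S\,\pi^*\Psi=D\Psi\ge-\mu K_\Si\Psi\ge2\mu.$$
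So $\gamma\ge\mu+1$. This gives $\gamma\ge4$ whenever $\fie$ is not composed with $\si$. It also gives $\gamma\ge7$ for the double planes of type $\T_7(x,y)$ of Example \ref{dp2}.

Conversely, if $\Si_0=Z_n$, then $|F|$ pulls back to a free $\si$-pencil of genus $\mu+1$ with at least $n$ double fibres. For types $4$ and $8$, the lines of the cone give $\si$-pencils of genus $3$ and $5$. For types $3$, $7$ and $10$, the lines through a point of maximal multiplicity of $B_0$ give $\si$-pencils of genus at most $3$, $5$ and $7$. This proves i) and ii).

If $K^2_S\ge5$, then the type is $\T_g(x,y)$, and the table shows that $n\ge K_S^2-3\ge2$. The difference of the halves of two double fibres is a nonzero torsion class on $S$. This proves iii).
\end{proof}

\begin{rem}
i) For $K^2_S=8$ and $K^2_S=7$ the only types are $\T_g(0,0)$ and $\T_g(1,0)$ respectively, with $g=3,5$. For $g=3$ we recover the fibrations with six and five double fibres of \cite{mp2}. Every other double plane with these invariants has a hyperelliptic fibration of genus $5$ with at least $K_S^2-3$ double fibres.

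ii) It is observed in \cite{mp2} that the known surfaces with $K^2=7,8$ and non-birational bicanonical map are not isolated in the moduli space. This is true of every double plane with $p_g=0$. Indeed, by the holomorphic Lefschetz formula the $\si$-invariant part of $-\chi(T_S)$ is
$$\tfrac12\bigl(10-2d+\tfrac12k+\tfrac12K_SR+R^2\bigr)=6-3h+K^2_\Si\ge2-h.$$
So $(S,\si)$ has at least two moduli if $\fie$ is composed with $\si$, and at least one otherwise.

iii) Theorem \ref{main} classifies the pairs $(S,\si)$ by the type of the branch curve, and it does not list the components of the moduli space. A type can contain several families, as happens for $\T_3(0,0)$ \cite{rita}. One surface can also carry involutions of different types, as in Examples \ref{cubic} and \ref{dp2}.
\end{rem}

\end{document}
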